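# The Peregrine soliton in deep water: a short proof through the Riemann map of the air

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Su's justification of the focusing NLS equation, with non-decaying envelope, from the full water wave equations. We parametrize the surface by the Riemann map of the air. The equations become a first-order symmetrizable system with a bounded normal form, and one energy estimate suffices. We obtain Su's Lagrangian estimate, and also the horizontal component that he left open. Read as a claim about all data near the wave packet, his statement needs corrections. We prove a corrected statement for all such data and show why each correction is needed.

## 1. Introduction

### The problem

In Lagrangian form, two-dimensional gravity waves on deep water satisfy

$$z_{tt}+i=i\mathfrak a z_\alpha,\qquad \mathfrak a\ \text{real},\qquad \bar z_t\in\mathcal H_-(z).\tag{1}$$

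Here $\mathcal H_-(z)$ consists of the traces of bounded holomorphic functions below the curve $z$ that tend to $0$ at $-i\infty$. The space $\mathcal H_+(z)$ is defined likewise above the curve. Data $(z,z_t,z_{tt})$ are *admissible* if they satisfy (1) and the differentiated constraint $\bar z_{tt}-z_t\bar z_{t\alpha}/z_\alpha\in\mathcal H_-(z)$.

Fix real numbers $k>0$, $s\ge4$, $s_0\ge1$, and a circle $\mathbb T$ whose length is a multiple of $2\pi/k$. Put

$$X^\sigma=H^{\sigma+s_0}(\mathbb T)\oplus H^\sigma(\mathbb R),\qquad \mathcal X=X^{s-1/2}\times X^{s+1/2}\times X^s .$$

We write $f=f^{\rm p}+f^{\rm d}$ for the periodic and decaying parts. Given a solution $B(X,T)$ of

$$2iB_T+\tfrac14k^{-3/2}B_{XX}+k^{5/2}|B|^2B=0,\tag{2}$$

set $\zeta^{(1)}=B\big(\epsilon(\alpha+\frac t{2\sqrt k}),\epsilon^2t\big)e^{i(k\alpha+\sqrt k t)}$. We compare

$$U=(z_\alpha-1,z_t,z_{tt})\quad\text{with}\quad U_B=\epsilon(\zeta^{(1)}_\alpha,\zeta^{(1)}_t,\zeta^{(1)}_{tt}).$$

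### Previous results

Zakharov [13] derived (2). For decaying envelopes it was justified by Totz and Wu [11], using Wu's cubic formulation [12], and in finite depth by Düll, Schneider and Wayne [3]. Ifrim and Tataru [5] gave a shorter proof for decaying envelopes, based on the cubic energy estimates of [4].

Su [10] treated $B(0)\in1+H^{s+7}$, with $s_0>3/2$. This includes the Peregrine soliton, which for $k=1$ is $e^{iT/2}\big(1-\frac{4(1+iT)}{1+8X^2+T^2}\big)$. His Theorem 1.1 asserts that there are data with

$$\|U(0)-U_B(0)\|_{\mathcal X}\le M\epsilon^{3/2},\tag{3}$$

and that "for all such initial data" there is a unique solution on $[0,k_0\epsilon^{-2}]$ with $U-U_B=O(\epsilon^{3/2})$ in $\mathcal X$, except for $\operatorname{Re}z_\alpha$.

I know of no other proof. Schneider and Thorin [8] prove analogues for the cubic Klein–Gordon equation and leave water waves for future work.

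### The result

**Theorem.** *Let $B\in C([0,T_0];\mathbb C+H^{s+7})$ solve (2). There is $M_*$, and for every $M>0$ there are $\epsilon_0,c,C>0$, such that the following hold for $0<\epsilon<\epsilon_0$. The constants depend on $B$ only through its norm.*

**(a)** *There are admissible data satisfying (3) with constant $M_*$ for which (1) has a unique solution with $U\in C([0,T_0\epsilon^{-2}];\mathcal X)$, and*

$$\sup_t\|U(t)-U_B(t)\|_{\mathcal X}\le C\epsilon^{3/2}.\tag{4}$$

**(b)** *Take any admissible data satisfying (3). Define*

$$\delta=\epsilon^{3/2}+\epsilon^{-1/2}\|(U-U_B)^{\rm p}(0)\|_{\mathcal X},\qquad \delta'=\big\||D|^{-1/2}\operatorname{Im}(z_\alpha-\epsilon\zeta^{(1)}_\alpha)^{\rm d}(0)\big\|_{L^2}\le\infty,$$

$$d(\alpha,t)=\int_\alpha^{\alpha+t/(2\sqrt k)}(\mathfrak a(\alpha',0)-1)\,d\alpha'-k^{3/2}\epsilon^2\int_0^t|\zeta^{(1)}(\alpha,\tau)|^2d\tau .\tag{5}$$

*Let $T_*=T_0$ if $\delta\le c\epsilon$, and $T_*=c$ otherwise. Then (1) has a unique solution with $U\in C([0,T_*\epsilon^{-2}];\mathcal X)$, and*

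$$\sup_t\|U(\alpha,t)-U_B(\alpha+d(\alpha,t),t)\|_{\mathcal X}\le C(\delta+\delta').\tag{6}$$

*The term $\delta'$ may be omitted if the second component of the difference is replaced by its $\alpha$-derivative, measured in $X^{s-1/2}$.*

**(c)** *One may replace $d$ by $0$ in (6) if the periodic and decaying parts of $\mathfrak a(\alpha,0)-1-2k^2\epsilon^2|B(\epsilon\alpha,0)|^2$ have $X^{s-1/2}$ norms at most $M\epsilon^3$ and $M\epsilon^{5/2}$ respectively.*

Part (a) is Su's estimate as printed, with $\operatorname{Re}z_\alpha$ added, on any compact interval of existence of $B$. By the preprint [1], solutions with $B(0)\in1+H^1$ are global, so $T_0$ is arbitrary. We do not use that result.

The printed estimate is false for general data satisfying (3). Section 7 shows that none of $d,\delta,\delta'$ can be dropped, and that (3) can be empty for small $M$. Su's argument itself uses the corresponding hypotheses. His Theorem 10.1 is stated in a drifting coordinate and assumes a periodic error $O(\epsilon^2)$, that is, $\delta\lesssim\epsilon^{3/2}$. His initial energy contains the counterpart of $\delta'^2$.

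When $\delta,\delta'\lesssim\epsilon^{3/2}$, part (b) gives the error $C\epsilon^{3/2}$ up to time $T_0\epsilon^{-2}$. In the range $\delta>c\epsilon$, which his argument does not cover, our lifespan constant depends on $M$ and $B$.

### What is new in the proof

The proof in [10] uses a third-order multiscale expansion and pairs of second-order equations for the periodic and decaying errors. It then estimates four-term differences of singular integrals one by one. We replace this with two devices.

1. In the conformal coordinate of the air, the coefficients are smoother than the unknowns (Section 3). The cubic structure reduces to two identities (Section 5).
2. One multilinear estimate, proved by Young's inequality, handles all the differences at once (Section 2).

No theorem about water waves is assumed, not even local existence. We do not need the Calderón or Coifman–McIntosh–Meyer theorems.

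Several ideas are borrowed. The commutator identities, and the use of a coordinate with quadratic coefficients, are Wu's [12]; her coordinate agrees with ours to first order. The algebra of holomorphic projections is used as in [4], for the water region. The spaces $X^\sigma$ are Su's. Normal forms followed by Gronwall's inequality go back to [6, 7, 9], and packets are measured in Fourier $L^1$ norms as in [8]. The last term in (5) is the Stokes drift, whose effect on Lagrangian phases is known [2].

By scaling we take $k=1$ from now on. Note that $\epsilon^{3/2}\le\delta\lesssim\epsilon$.

## 2. Tools

### 2.1 Two norms

On $X^\sigma$ define

$$\|f\|_\sigma=\epsilon^{-1/2}\|f^{\rm p}\|_{H^{\sigma+s_0}(\mathbb T)}+\|f^{\rm d}\|_{H^\sigma},$$

$$[f]_\sigma=\epsilon^{1/2}\|f\|_\sigma+\Big(\sum_{p\in\mathbb Z}(1+|p|)^{2\sigma}\|\widehat{f^{\rm d}}\|^2_{L^1[p,p+1]}\Big)^{1/2}.$$

The first measures errors and the second measures amplitudes. We have $\epsilon^{1/2}\|f\|_\sigma\le[f]_\sigma\lesssim\|f\|_{X^\sigma}\le\|f\|_\sigma$. Write $f=\mathcal O_\sigma(\eta)$ if $\|f\|_\sigma\lesssim\eta$, and write $\langle f\rangle$ for the mean of $f^{\rm p}$.

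A multilinear map $Q:X^{\sigma_1}\times\dots\times X^{\sigma_n}\to X^\sigma$ is *good* if

$$[Q]_\sigma\lesssim\prod_j[f_j]_{\sigma_j},\qquad \|Q\|_\sigma\lesssim\|f_l\|_{\sigma_l}\prod_{j\ne l}[f_j]_{\sigma_j}\quad\text{for every }l .$$

**Lemma 1.** *Put $N_j=1+|\xi_j|$ and $N=1+|\sum\xi_j|$. A multilinear Fourier multiplier whose symbol satisfies $N^\sigma|m|\le\sum_lN_l\prod_jN_j^{\sigma_j-1}$ is good, with constant $C^n$.*

*Proof.* Let $c_j(p)$ be the mass of the measure $N_j^{\sigma_j}|\hat f_j|$ on $[p,p+1)$. Both $\|c_j\|_{\ell^2}$ and $\|c_j/(1+|p|)\|_{\ell^1}$ are $\lesssim[f_j]_{\sigma_j}$. Young's inequality $\ell^2*\ell^1\subset\ell^2$ therefore bounds the weighted masses of the output in $\ell^2$.

If one input is decaying, we may instead measure it and the output in $L^2$ of unit intervals. This bounds the output in $H^\sigma$ by the Sobolev norm of that input times the amplitudes of the others.

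Now split each input into its two parts. The term with only periodic inputs is $Q^{\rm p}$. The same argument applies to it with $s_0$ more derivatives, since $N\le\prod N_j$. In any other term, measure the $l$-th input in $L^2$ if it is decaying. If it is not, measure another input $f_j^{\rm d}$ in $L^2$ and use $[f_l^{\rm p}]\,\|f_j^{\rm d}\|\le\|f_l\|\,[f_j]$. ∎

Thus products are good on $X^\sigma$ for $\sigma\ge1$. In particular $[f]_\sigma$ controls the uniformly local norm $\|f\|_{H^\sigma_{ul}}$.

Let $\mathbb H=-\operatorname{sgn}D$. The commutator $[f,\mathbb H]h$ is good $X^\sigma\times X^1\to X^\sigma$, because its output frequency is at most that of $f$ in size.

A *packet of degree $n$* is a function $\epsilon^nF(\epsilon y)e^{ijy}$, with $j$ a fixed integer and $F$ bounded in $\mathbb C+H^{s+3}$. For $\sigma\le s+2$ it has amplitude $O(\epsilon^n)$ and is $\mathcal O_\sigma(\epsilon^{n-1/2})$. We will use the following rule.

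**(P)** *If the symbol of a good operator is Lipschitz near the carrier frequencies of packets of total degree $n$, we may freeze the symbol there, with an error of amplitude $O(\epsilon^{n+1})$.*

Indeed, the part of a packet outside $|\xi-j|\le c$ gains a factor $\epsilon$, and so does multiplication of its Fourier transform by $\xi-j$.

### 2.2 The basic integrals

Integrals over $\mathbb R$ are principal values at infinity. For $g_j$ of mean zero, let $\operatorname{av}g_j$ be the average of $g_j$ between $y$ and $y'$, and put

$$S_n(g_1,\dots,g_n;f)(y)=\frac1{\pi i}\int\prod_j\operatorname{av}g_j\ f'(y')\,dy' .$$

In particular $S_1(h';f)=[h,\mathbb H]f'$.

Inserting exponentials shows that $S_n$ has symbol $m=2\eta\,p(-\eta)$. Here $\eta$ is the frequency of $f$, and $p$ is the density of $\sum\tau_j\xi_j$ for $\tau$ uniform in $[0,1]^n$, with half values at jumps. The symbols of the truncated integrals are $O(n)$ and converge to $m$, which justifies the computation. With $\xi_*=\max|\xi_j|$, we obtain

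$$|m|\le2|\eta|/\xi_*,\qquad m=0\ \text{ unless }\ |\eta|\le n\xi_* .\tag{7}$$

The energy will not control the velocity in $L^2$. For this reason we also use

$$\|f\|^\circ_\sigma=\|f'\|_{\sigma-1}+\|f^{\rm d}\|_{\dot H^{1/2}},\qquad \{g\}_\sigma=[g]_\sigma+\inf_{g=h'+\tilde g}\big([h]_2+\|\tilde g\|_{H^1(\mathbb R)}\big).$$

The first also makes sense when $f^{\rm d}\notin L^2$. If $\langle g\rangle=0$ and $\sigma\ge1$, then $\{g\}_\sigma\lesssim\|g\|_\sigma$. A packet of degree one with carrier $\pm1$ has $\{g\}_\sigma\lesssim\epsilon$.

**Lemma 2.** *For $\sigma\ge1$, the map $S_n:(X^\sigma)^n\times X^2\to X^{\sigma+1}$ is good with constant $C^n$. Moreover*

$$\|S_n(g_1,\dots,g_n;f)\|_{\sigma+1}\le C^n\|f\|_2^\circ\prod_j\{g_j\}_\sigma,\qquad \|[f,\mathbb H]g\|_0\lesssim\|f\|_2^\circ\{g\}_1 .\tag{8}$$

*Proof.* By (7), the output frequency is at most $2n\xi_*$ and $|m|\le2n$. As an operator on $(g_1,\dots,g_n,f')$, the derivative $\partial S_n$ has symbol at most $4n$. Lemma 1 gives the first claim, and bounds $\partial S_n$ as required in (8).

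To bound $\|S_n\|_0$, expand $g_j=h_j'+\tilde g_j$. If some slot contains $h_j'$, the symbol acting on $h_j$ and $f'$ is at most $2$, and Lemma 1 applies. It also handles $f^{\rm p}$.

There remain the inputs $\tilde g_1,\dots,\tilde g_n,f^{\rm d}$. On the region $|\xi_l|=\xi_*$, use Cauchy–Schwarz in $\xi_l$ and

$$\iint_{|\xi|\ge|\eta|/n}\frac{\eta^2}{\xi^2}|\widehat{f^{\rm d}}(\eta)|^2\,d\xi\,d\eta\lesssim n\|f^{\rm d}\|^2_{\dot H^{1/2}} .$$

The other Fourier transforms are in $L^1$.

Finally, $[f,\mathbb H]g=S_1(f';h)+[f,\mathbb H]\tilde g$, and $[f^{\rm d},\mathbb H]$ has Hilbert–Schmidt norm $C\|f^{\rm d}\|_{\dot H^{1/2}}$. ∎

### 2.3 Cauchy integrals

Let $z$ be a curve with $[z'-1]_{s-1/2}$ small, and let $\mathfrak Hf(y)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{f\,dz}{z(y)-z}$. Integrating by parts and expanding the logarithm gives

$$\mathfrak H=\mathbb H+K,\qquad K=\sum_{n\ge1}\frac{(-1)^{n+1}}nS_n(g,\dots,g;\cdot),\qquad g=\frac{z'}{\langle z'\rangle}-1 .\tag{9}$$

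We need four classical facts in $X^\sigma$, for $2\le\sigma\le s+\frac12$.

**(C1)** *$X^\sigma=\mathcal H_+(z)\oplus\mathbb C\oplus\mathcal H_-(z)$, and $\mathfrak H=-1,0,1$ on the three summands. The constant component of $f$ is $c=\langle fz'\rangle/\langle z'\rangle$.*

Write $fz'=cz'+q'+h$, with $q$ periodic and $h\in H^1$. Integrating the $q'$ term by parts, we see that the Cauchy integral of $f$ is bounded and tends to $\pm c/2$ at $\pm i\infty$. Plemelj's formulas give the decomposition, and Liouville's theorem gives its uniqueness.

**(C2)** *The spaces $\mathcal H_\pm(z)$ are algebras, stable under $f\mapsto f'/z'$. Real elements of $\mathbb C+\mathcal H_\pm(z)$ are constant. If $z_t\in X^2$ and $f\in\mathcal H_\pm(z)$ at all times, then $f_t-z_tf'/z'\in\mathcal H_\pm(z)$.*

The last claim follows from $[\partial_t,\mathfrak H]f=[z_t,\mathfrak H](f'/z')$.

**(C3)** *Each $f$ has a unique real $\mathsf rf$ with $f-\mathsf rf\in\mathcal H_+(z)+i\mathbb R$.*

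Solve $(I+\operatorname{Re}K)\mathsf rf=\operatorname{Re}(I+\mathfrak H)f$ by a Neumann series. Then $(I+\mathfrak H)(f-\mathsf rf)$ is an imaginary element of $\mathbb C+\mathcal H_-(z)$, hence a constant.

**(C4)** *If two such curves satisfy $\tilde z'/z'\in1+\mathcal H_+(z)$, then $\mathcal H_+(\tilde z)=\mathcal H_+(z)$.*

The holomorphic extension of $\tilde z'/z'$ is close to $1$. Its primitive is therefore a bi-Lipschitz conformal map between the regions above the curves.

### 2.4 A fixed change of variable

The conformal coordinate $x$ may differ from $\alpha$ by an unbounded function, and the background need not be periodic in $x$. We therefore do the algebra in $x=\chi(y)$ and take all norms in $y$. The real function $\chi$ is independent of time and satisfies

$$\chi'=\lambda(1+\mu),\qquad|\lambda-1|\lesssim\epsilon^{1/2}\delta,\qquad \mu=\epsilon^2F(\epsilon y),\qquad \|F\|_{H^{s+7}}\lesssim1 .\tag{10}$$

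Thus $\partial_x=(1+\gamma)\partial_y$, where $\gamma=\mathcal O(\delta)$, $[\gamma]\lesssim\epsilon^{3/2}$ and $[\gamma']\lesssim\epsilon^3$.

The Hilbert transform in $x$ is (9) with $g=\mu$. The operator $S_n$ in $x$ is

$$\sum_{j\ge0}\binom{-n}jS_{n+j}\big((1+\mu)g_1,\dots,(1+\mu)g_n,\mu,\dots,\mu;f\big).$$

Hence the operators in $x$ differ from those in $y$ by good operators with constant $O(\epsilon^{3/2})$. Up to regularity $s+2$, they satisfy (P) and Lemma 2, the last inequality by the same proof. Their commutators are good $X^\sigma\times X^2\to X^\sigma$.

From now on $\mathbb H$ and $S_n$ are taken in $x$. We write $\mathcal H_\pm=\mathcal H_\pm(\chi)$, and $P$ for the projection onto $\mathcal H_+$. For $h\in\mathcal H_-$,

$$[f,\mathbb H]h=(I-\mathbb H)(fh),\qquad P(fh)=[P,f]h=P(h\,Pf).\tag{11}$$

The identities for $P$ also hold for constant $h$. In particular, $P(fh)$ has the regularity of $f$.

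### 2.5 Composition

Call $\varphi=\mathrm{id}+h$ *regular* if $\varphi'\gtrsim1$ and

$$\|\varphi'\|_{H^{s-1/2}_{ul}}+\|(h^{\rm p})'\|_{H^{s-1/2+s_0}(\mathbb T)}+\epsilon^{1/2}\|h^{\rm d}\|_{H^{s+1/2}}\lesssim1 .$$

By change of variables and the chain rule, such maps and their inverses act boundedly on $\dot H^{1/2}$, and on $H^\sigma$ and $H^\sigma_{ul}$ for $0\le\sigma\le s+\frac12$. The same holds on the circle for $\varphi_0=\mathrm{id}+h^{\rm p}$, with $s_0$ more derivatives. For periodic $f$,

$$f\circ\varphi-f\circ\varphi_0=h^{\rm d}\int_0^1f'(\varphi_0+\tau h^{\rm d})\,d\tau .$$

It follows that inverses of regular maps are regular, and that for $1\le\sigma\le s+\frac12$

$$\begin{gathered}\|f\circ\varphi\|_\sigma\lesssim\|f\|_\sigma,\qquad \|g\cdot f\circ\varphi\|_\sigma\lesssim\|g\|_\sigma[f]_\sigma,\\ \|f\circ\varphi-f\circ\tilde\varphi\|_\sigma\lesssim[f']_\sigma\|\varphi-\tilde\varphi\|_\sigma .\end{gathered}\tag{12}$$

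The third bound follows from the second along the segment from $\tilde\varphi$ to $\varphi$. The first also holds for $\|\cdot\|^\circ_2$.

## 3. The equations in the coordinate of the air

We work in the frame of the group velocity. Put $\dot f=f_t+\frac12f_x$ and $D_tf=\dot f+bf_x$. We seek a parametrization with $\zeta_x=1+w$, $w\in\mathcal H_+$, and real functions $b$ and $A=1+a$, such that

$$D_t\zeta=v,\qquad D_tv+i=iA\zeta_x,\qquad \bar v\in\mathcal H_-(\zeta),\qquad v/\zeta_x-b\in\mathcal H_++i\mathbb R .\tag{13}$$

The first three conditions are (1) in a moving parameter. The last keeps $w$ in $\mathcal H_+$. Our unknowns are $w$ and $u=Pv$.

Let $\mathfrak H=\mathbb H+K$ belong to $\zeta$, so that $K$ is (9) with $g=w$. By (C4), $\mathcal H_+(\zeta)=\mathcal H_+$. Hence $K$ vanishes on $\mathbb C+\mathcal H_+$ and takes its values there. It is essentially the Grunsky operator of $\zeta$.

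Write $\bar v=\bar u+\beta$ with $\beta\in\mathbb C+\mathcal H_+$. The last two conditions in (13) are equivalent to the explicit formulas

$$2P\beta+\langle\beta\rangle=K\bar u,\qquad b=\operatorname{Re}\Big(K\bar u+[\beta,\mathbb H]\big(\bar\zeta_x^{-1}-1\big)\Big).\tag{14}$$

They imply $v-b\zeta_x\in\mathbb C+\mathcal H_+$, and so

$$P(b\bar\zeta_x)=P\beta .\tag{15}$$

By (C2), $D_t\bar v-v\bar v_x/\zeta_x\in\mathcal H_-(\zeta)$. Therefore

$$(I-\mathfrak H)D_t\bar v=[v,\mathfrak H]\frac{\bar v_x}{\zeta_x}=\sum_{n\ge0}(-1)^nS_{n+1}(v_x,w,\dots,w;\bar v)=:J .$$

Substituting $D_t\bar v=-i(A\bar\zeta_x-1)$ gives

$$(I-\mathbb H)a=iJ+K\bar w+K(a\bar\zeta_x)-[a,\mathbb H]\bar w .\tag{16}$$

The left side has real part $a$. So the real part of (16) determines $a$ by a Neumann series. The right side lies in $\mathbb C+\mathcal H_+$, so its projection is then $2Pa$.

The first two conditions in (13) now give the closed system

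$$\dot w=e_x,\qquad \dot u=P(iA\zeta_x-bv_x),\qquad\text{where } e=u-P(b\zeta_x).\tag{17}$$

**Conversely, (17) implies (13).** Define $\beta,b,a$ by (14) and the real part of (16). Since $v-b\zeta_x-e$ is constant in $x$, we can choose $\zeta$ with $D_t\zeta=v$.

Let $f=D_t\bar v+i(A\bar\zeta_x-1)$. The equation for $u$ says that $f\in\mathbb C+\mathcal H_+$. The equation for $a$ says that $(I-\mathfrak H)f=2Pf+\langle f\rangle$ is real. So $f$ is a real constant. By (C1) it equals

$$\langle f\zeta_x\rangle=\langle v\bar v_x\rangle+i\langle A|\zeta_x|^2-1\rangle,$$

which is imaginary. Hence $f=0$.

Let $E^\sigma=PX^\sigma\times PX^{\sigma+1/2}$, with norm $\|p\|_\sigma+\|q\|^\circ_{\sigma+1/2}$. By Lemma 2, for $\sigma\in\{s-1,s\}$ the map

$$(w,u)\longmapsto(\beta,b,a)\in X^{\sigma+1}\times X^{\sigma+1}\times X^{\sigma+1/2}\tag{18}$$

is bounded and Lipschitz on a small ball of $E^\sigma$. This gain of regularity is the reason for our choice of coordinate.

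## 4. The energy estimate and local existence

Define

$$\mathcal L(p,q)=\big(\dot p+\partial_xP(bp)-q_x,\ \ \dot q+P(bq_x)-iP(Ap)\big).$$

**Lemma 3.** *Let $a,b$ be real, with $|a|\le\frac12$ and $[b]_{s+1}+[a]_{s+1/2}+\|a_t\|_{L^\infty}+\epsilon^2\le\nu$. Let $\sigma\in\{s-1,s\}$. The Cauchy problem for $\mathcal L$ is well posed in $PX^\sigma\times PX^{\sigma+1/2}$, and*

$$\|r(t)\|_{E^\sigma}\le C\|r(0)\|_{E^\sigma}+C\int_0^t\big(\nu\|r\|_{E^\sigma}+\|\mathcal Lr\|_{E^\sigma}\big).$$

*Proof.* First let $r=(p,q)$ be decaying. Work in $x$, with $D=-i\partial_x$ and $\Lambda=(1+D^2)^{1/2}$. We use the standard bound

$$\|[\Lambda^\sigma,g]f\|_{H^\tau}\lesssim\|g\|_{H_{ul}^{\sigma+\tau}}\|f\|_{H^{\sigma+\tau-1}},\qquad0\le\tau\le1 .$$

For decaying $g$ it follows from the mean value theorem on the symbol. The general case follows by a partition of unity, since the kernel of $\Lambda^\sigma$ is smooth and decays exponentially away from $0$.

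Differentiate the energy $\frac12\int\big(A|\Lambda^\sigma p|^2+|D^{1/2}\Lambda^\sigma q|^2\big)dx$. Apart from the forcing and $\dot A$, there are three contributions.

- In $P(bp)=bp+[P,b]p$, the commutator is bounded in $H^{\sigma+1}$. The term $bp$ is handled by $\tau=1$ and an integration by parts.
- The term $P(bq_x)$ contributes $-\operatorname{Re}\big(i[\Lambda^\sigma,b]Dq,\Lambda^\sigma Dq\big)_{L^2}$.
- The coupling terms add up to $\operatorname{Re}\big(i[\Lambda^\sigma,a]p,\Lambda^\sigma Dq\big)_{L^2}$.

Taking $\tau=\frac12$ in the last two, each is at most $C\nu$ times the energy. The same computation works on the circle, with $\sigma+s_0$ derivatives and the periodic parts of the coefficients. In both cases Friedrichs mollification gives existence. The $L^2$ norm of $q$ stays finite because $q_t$ is bounded in $L^2$.

In general, first solve the periodic problem $\mathcal L^{\rm p}r^{\rm p}=(\mathcal Lr)^{\rm p}$. Then solve for the decaying function $r-Pr^{\rm p}$. Its equation has the extra forcing $(P\mathcal L^{\rm p}-\mathcal LP)r^{\rm p}$. Every term of this forcing contains $b^{\rm d}$, $a^{\rm d}$ or $\mu$, whose Sobolev norms are $\lesssim\epsilon^{-1/2}\nu$, and at most one derivative of $r^{\rm p}$. Since $s_0\ge1$, its norm is $\lesssim\nu\|r\|_{E^\sigma}$. ∎

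System (17) reads

$$\mathcal L(w,u)=\big(-Pb_x,\ iPa-P(b\bar\beta_x)\big).$$

By (11) and (18), the right side loses no derivatives. Iterate, taking the coefficients and the right side from the previous iterate. The equation and (18) with $\sigma=s-1$ bound $a_t$.

For small data and a short time, Lemma 3 bounds the iterates in $E^s$ and makes them contract in $E^{s-1}$. The same difference estimate gives uniqueness. Lemma 3, applied to the limit, gives continuity in $X^s\times X^{s+1/2}$.

So (17) has a unique solution, which continues as long as $\|(w,u)\|_{E^s}$ stays below a fixed small constant.

## 5. Stability of the wave packet

Put

$$Z=\epsilon B(\epsilon y,\epsilon^2t)e^{i(y+t/2)},\qquad W=iZ,\qquad\Gamma=|W|^2W .$$

**Proposition 4.** *Assume (10), and let $w=W+\mathcal O_s(\delta)$ and $u=W+\mathcal O_{s+1/2}(\delta)$ at $t=0$. Then the solution of (17) exists up to time $T_*\epsilon^{-2}$, and*

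$$\|(w-W,u-W)\|_{E^s}\lesssim\delta,\qquad\|u-W\|_0\lesssim\delta+\|\operatorname{Im}(\zeta-Z)(0)\|_2^\circ .$$

*Proof.* Let $\rho=\delta+\|(w-W,u-W)\|_{E^s}$, and assume for now that $\rho\le M_1\epsilon$. Write $f\equiv g$ if $f-g=\mathcal O(\epsilon^2\rho)$.

Below, undifferentiated $u$ and $v$ are estimated only in the slot $f$ of (8). By Lemmas 1 and 2, a term of degree $n$ therefore differs from its value on the packets by $\mathcal O(\epsilon^{n-1}\rho)$. Since $\rho\ge\epsilon^{3/2}$, cubic terms are $\mathcal O(\epsilon\rho)$, and terms of higher degree are $\equiv0$.

Put $R=\frac12PS_1$. It obeys the Leibniz rule, and by (11)

$$R(f_x;h)=P(fh_x)\qquad(h\in\mathcal H_-).$$

**Step 1. The coefficients.** By (11) and (P),

$$S_1(W;\bar W)=-(I-\mathbb H)|W|^2+\mathcal O(\epsilon^{5/2}).$$

The symbol of $S_2$ is Lipschitz near $(1,1,-1)$ and equals $-2$ there. So $S_2(W,W;\bar W)\equiv-2\Gamma$.

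We have $v_x=iW+\mathcal O(\rho)$. Thus the quadratic terms $iS_1(v_x;\bar v)+S_1(w;\bar w)$ of (16) cancel on the packets. With (14), this gives

$$\beta=\mathcal O_{s+1}(\epsilon^{3/2}),\qquad b=-|W|^2+\mathcal O_{s+1}(\epsilon\rho),\qquad a=\mathcal O_{s+1/2}(\epsilon\rho).\tag{19}$$

Next, $S_1(v_x;\bar v)=S_1(u_x;\bar u)+[\bar\beta,\mathbb H]\beta_x$, and the last term is quartic. The cubic terms of $K\bar u$, $K\bar w$ and $iJ$ are $\equiv\Gamma$, $\Gamma$ and $-2\Gamma$ respectively. The terms containing $a$ on the right of (16) are $\equiv0$. Therefore, in $X^{s+1}$ and $X^{s+1/2}$ respectively,

$$P\beta\equiv R(w;\bar u)+\tfrac12\Gamma,\qquad Pa\equiv iR(u_x;\bar u)+R(w;\bar w)-\tfrac12\Gamma .\tag{20}$$

Also $e-u=P|W|^2+\mathcal O_s(\epsilon\rho)$, and the symbol of $S_1$ is Lipschitz and zero at $(1,0)$. Hence

$$R(w;\bar e)\equiv R(w;\bar u),\qquad R(u_x;\bar e)\equiv R(u_x;\bar u).\tag{21}$$

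By (17), $(w_t,u_t)$ is a pair of packets of degree one plus $\mathcal O(\rho)$ in $X^{s-1}\times X^{s-1/2}$. Differentiating (14) and (16) gives $\|a_t\|_{L^\infty}\lesssim\epsilon^2$. So Lemma 3 applies with $\nu\lesssim\epsilon^2$.

**Step 2. The normal form.** Define

$$w^\sharp=P|\zeta_x|^2+R(w;\bar w),\qquad u^\sharp=P(u\bar\zeta_x).$$

Then $w^\sharp-w=P|w|^2+R(w;\bar w)=\mathcal O_s(\epsilon^{3/2})$. Also $u^\sharp-u=P(u\bar w)=\mathcal O_{s+1/2}(\epsilon^{3/2})$. For the latter, use the last bound in (8) and $\partial_xP(u\bar w)=P(u_x\bar w)+R(u_x;\bar w)$.

From (17) and (11),

$$\begin{aligned}
\dot w^\sharp&=\partial_x\big[P(e\bar\zeta_x)+R(w;\bar e)\big]=\partial_x\big[u^\sharp-P(b|\zeta_x|^2)+R(w;\bar e)\big],\\
\dot u^\sharp&=P\big(iA|\zeta_x|^2-bv_x\bar\zeta_x\big)+R(u_x;\bar e),\\
u^\sharp_x&=P(v_x\bar\zeta_x)+R(u_x;\bar w).
\end{aligned}$$

Put $P'=I-P$. We obtain exactly $\mathcal L(w^\sharp,u^\sharp)=(\Phi_x,\Psi)$, where

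$$\begin{aligned}
\Phi&=R(w;\bar e)-P\big(bP'|\zeta_x|^2\big)+P\big(bR(w;\bar w)\big),\\
\Psi&=R(u_x;\bar e)+iP\big(aP'|\zeta_x|^2\big)-iP\big(AR(w;\bar w)\big)+P\big(b\,[R(u_x;\bar w)-P'(v_x\bar\zeta_x)]\big).
\end{aligned}$$

The terms containing $P'$ are commutators by (11), so they have the regularity of $a$ or $b$. Moreover $P'|\zeta_x|^2=\bar\zeta_x+P'|w|^2$, and $P'(v_x\bar\zeta_x)$ is quadratic.

Discard the quartic terms and the products of $a$ with small factors. By (15), (20) and (21), in $X^{s+1}$ and $X^{s+1/2}$ respectively,

$$\Phi\equiv R(w;\bar u)-P\beta\equiv-\tfrac12\Gamma,\qquad \Psi\equiv R(u_x;\bar u)+iPa-iR(w;\bar w)\equiv-\tfrac i2\Gamma .\tag{22}$$

**Step 3. The packet.** The operator $D_0=\partial_t+\frac12\partial_y$ acts on the envelope of $Z$ as $i+\frac\epsilon2\partial_X+\epsilon^2\partial_T$. So (2) gives

$$D_0^2Z-iZ_y\equiv-|Z|^2Z=i\Gamma .$$

Passing from $\partial_y$ to $\partial_x$ adds

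$$\gamma\,\partial_y(D_0-i)Z+\tfrac14\gamma'Z_y+\tfrac14\gamma(\gamma Z_y)_y\equiv0 .$$

Hence $\ddot Z-iZ_x\equiv i\Gamma$.

Set $\tilde w=PZ_x$ and $\tilde u=P(\dot Z-\frac12\Gamma)$. Both equal $W+\mathcal O(\epsilon^{3/2})$. By (19), $\mathcal L(\tilde w,\tilde u)=(\tilde\Phi_x,\tilde\Psi)$ with

$$\begin{aligned}
\tilde\Phi&=P\big(\tfrac12\Gamma+b\tilde w\big)\equiv-\tfrac12\Gamma,\\
\tilde\Psi&=P\big(\ddot Z-iZ_x-\tfrac12\dot\Gamma+b\tilde u_x-ia\tilde w\big)\equiv\big(i-\tfrac i2-i\big)\Gamma=-\tfrac i2\Gamma .
\end{aligned}$$

These agree with (22).

**Step 4. Gronwall.** The error $r=(p,q)=(w^\sharp-\tilde w,u^\sharp-\tilde u)$ therefore satisfies $\|\mathcal Lr\|_{E^s}\lesssim\epsilon^2\rho$. It differs from $(w-W,u-W)$ by $\mathcal O(\epsilon^{3/2})$. Lemma 3 gives

$$\rho(t)\le(C_0\delta+C_1\epsilon^{3/2})\exp(C_1\epsilon^2t),$$

where only $C_1$ depends on $M_1$.

Since $\delta\lesssim\epsilon$, we can fix $M_1$ with $4C_0\delta\le M_1\epsilon$. For small $c$ and $\epsilon$, the assumption $\rho\le M_1\epsilon$ is then strictly improved up to time $T_*\epsilon^{-2}$. As $\|(w,u)\|_{E^s}\lesssim\epsilon^{1/2}$, the solution exists that long, and $\rho\lesssim\delta$.

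**Step 5. Low frequencies of $u$.** At $t=0$ let $\xi=\zeta-\chi$. Modulo constants, $\xi=2iP\operatorname{Im}\zeta$. The function

$$\theta=\xi+\tfrac12[\xi,\mathbb H]\bar w-PZ$$

is a primitive of $p$ in $x$. Since $P$ is bounded for $\|\cdot\|_2^\circ$, (8) gives

$$\|\theta(0)\|_2^\circ\lesssim\delta+\|\operatorname{Im}(\zeta-Z)(0)\|_2^\circ .$$

Continue $\theta$ as a primitive of $p$ by $\dot\theta=q-P(bp)+\Phi-\tilde\Phi$. Subtract $P\theta^{\rm p}$ and $Pq^{\rm p}$, as in Lemma 3. The remaining parts satisfy

$$\dot\theta_1=q_1+O_{H^1}(\epsilon^2\delta),\qquad\dot q_1=-|D|\theta_1+O_{H^1}(\epsilon^2\delta).\tag{23}$$

The free system conserves $\|\theta_1\|^2_{\dot H^{1/2}}+\|q_1\|_{L^2}^2$. This proves the second estimate. ∎

## 6. Proof of the theorem

### Entering the coordinate

Take admissible data satisfying (3), and work at $t=0$. By (C1), the differentiated constraint gives

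$$i\langle z_\alpha\rangle=i\langle\mathfrak a|z_\alpha|^2\rangle+\langle z_t\bar z_{t\alpha}\rangle .$$

So $\langle z_\alpha\rangle$ is real.

Let $\ell=\mathsf r\log z_\alpha$, $L=\log z_\alpha-\ell$, and $\kappa'=e^\ell$. The constant component of $e^{-L}$ is $\langle\kappa'\rangle/\langle z_\alpha\rangle>0$. The small imaginary constant allowed in (C3) therefore vanishes, and $L\in\mathcal H_+(z)=\mathcal H_+(\kappa)$. Thus $x=\kappa(\alpha)$ is the conformal coordinate of the air.

The equation in (C3) gives

$$\kappa'-1=\operatorname{Re}(1-\operatorname{sgn}D_\alpha)(z_\alpha-1-W)+\mathcal O_{s-1/2}(\epsilon^{3/2}).$$

So $\kappa'-1=\mathcal O_{s-1/2}(\delta)$, and its decaying part is $O(\epsilon^{3/2})$.

Let $\chi'$ be the part of $\kappa'$ with frequencies in $[-\epsilon,\epsilon]$. Then (10) holds, and with a suitable constant of integration, $\kappa-\chi=\mathcal O_{s+1/2}(\epsilon^{1/2})$.

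Put $Y=\chi^{-1}\circ\kappa=\mathrm{id}+h$. The identity

$$\lambda h\Big(1+\int_0^1\mu(\alpha+\tau h)\,d\tau\Big)=\kappa-\chi$$

shows that $h=\mathcal O_{s+1/2}(\epsilon^{1/2})$. In particular $Y$ is regular.

Set $\zeta=z\circ Y^{-1}$ and $v=z_t\circ Y^{-1}$. By (12), $v$ and $u=Pv$ equal $W+\mathcal O_{s+1/2}(\delta)$. Since $\log\zeta_x\in\mathcal H_+$ and $\mathfrak az_\alpha=1-iz_{tt}$, we gain half a derivative:

$$\log\zeta_x=2iP\big(\arg(1-iz_{tt})\circ Y^{-1}\big)=W+\mathcal O_s(\delta).$$

Also $\|\operatorname{Im}(\zeta-Z)\|_2^\circ\lesssim\delta+\delta'$. Admissibility says that $v$ and $A=(\mathfrak a\kappa')\circ Y^{-1}$ are the functions given by (14) and (16). So Proposition 4 applies.

By (19) we also have

$$\mathfrak a(\cdot,0)-1=\gamma+(\chi-\kappa)'+\mathcal O_{s-1/2}(\epsilon\delta).\tag{24}$$

### Returning to Lagrangian labels

Continue $Y$ in time by $Y_t=V\circ Y$, where

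$$V=(\tfrac12+b)(1+\gamma)=\tfrac12+m+\mathcal O_{s+1}(\epsilon\delta),\qquad m=\tfrac12\gamma-|Z|^2 .$$

By (13), $z=\zeta\circ Y$ solves (1).

We check that $Y(t)$ is regular. We have $\int\|V_y\|_s\,dt\lesssim\delta/\epsilon\lesssim1$. Cut the time interval into $O(1)$ pieces on which this integral is small, and compose the flows. The identity $\partial_t\log Y_\alpha=V_y\circ Y$ then bounds $\log Y_\alpha$ in $H^{s-1/2}_{ul}$.

The same argument applies on the circle to the flow $Y_0$ of $V^{\rm p}$, started at $\mathrm{id}+h^{\rm p}$. Finally,

$$(Y-Y_0)_t=V^{\rm d}\circ Y+V^{\rm p}\circ Y-V^{\rm p}\circ Y_0,\qquad \|V^{\rm d}\|_{H^{s+1}}\lesssim\epsilon^{3/2}.$$

Gronwall's inequality gives $\|Y-Y_0\|_{H^{s+1/2}}\lesssim\epsilon^{-1/2}$. So $Y(t)$ is regular, and $U$ is continuous in $\mathcal X$.

Write $Y=\alpha+t/2+h$. Integrating $V-\frac12=\mathcal O(\delta)$ gives $h=\mathcal O_{s+1/2}(\delta\epsilon^{-2})$. Since $[m_y]\lesssim\epsilon^3$, (12) improves the equation for $h$ to

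$$h_t=m(\alpha+t/2,t)+\mathcal O_{s+1/2}(\epsilon\delta).$$

Integrate this and use (24). The map $f\mapsto\int_\alpha^{\alpha+t/2}f$ gains one derivative and has norm $O(1+t)$. We obtain

$$h=d+\mathcal O_{s+1/2}(\delta/\epsilon).$$

By (5), $d_\alpha=\mathcal O_{s-1/2}(\epsilon^{1/2})$ and $\alpha+d$ is regular. Thus (12) gives

$$(W,W,iW)\circ Y=U_B(\alpha+d,t)+\mathcal O(\delta).\tag{25}$$

With $\kappa=\chi\circ Y$, we have

$$z_\alpha=\kappa_\alpha\,\zeta_x\circ Y,\qquad z_t=v\circ Y,\qquad z_{t\alpha}=\kappa_\alpha\,v_x\circ Y,\qquad z_{tt}=(iA\zeta_x-i)\circ Y .$$

The estimates in (b) follow from these formulas, Proposition 4, (19) and (25), once we show that $\log\kappa_\alpha=\mathcal O_{s-1/2}(\delta)$.

Now $\partial_t\log\kappa_\alpha=b_x\circ Y$. By (19) and (P), $P(b\bar w)\equiv0$. So (15) and (20) give

$$Pb_x\equiv\partial_xR(w;\bar u)+\tfrac i2\Gamma .$$

Consider

$$G=R(w;\bar w)-iR(u_x;\bar u)+\tfrac12\Gamma=\mathcal O_{s+1/2}(\epsilon^{3/2}).$$

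By (17) and (19), $\dot w=u_x+\mathcal O_{s-1}(\epsilon\delta)$ and $\dot u=iw+\mathcal O_{s-1/2}(\epsilon\delta)$. In $D_tG$, the two terms $R(u_x;\bar w)$ cancel and $bG_x$ is quartic. Hence, in $X^{s-1/2}$,

$$D_tG\equiv R(w;\bar u_x)+R(w_x;\bar u)+\tfrac i2\Gamma\equiv Pb_x .$$

Thus $\log\kappa_\alpha-2\operatorname{Re}G\circ Y$ has time derivative $\mathcal O_{s-1/2}(\epsilon^2\delta)$. This gives the required bound.

### Uniqueness

Take any solution with $U$ continuous in $\mathcal X$, near a time at which it agrees with ours. Define $\ell$ and $L$ as above at each time. Put $\omega=e^{-L}$ and $b^*=\mathsf r(z_t\omega)$. By (C2),

$$\frac{(e^\ell)_t-b^*_\alpha}{z_\alpha}=\Big(\omega_t-\frac{z_t\omega_\alpha}{z_\alpha}\Big)+\frac{(z_t\omega-b^*)_\alpha}{z_\alpha}\in\mathcal H_+(z).$$

Dividing by $\omega$ gives a real element of $\mathcal H_+(z)$. So $(e^\ell)_t=b^*_\alpha$.

Therefore $\kappa_t=\frac12+b^*$ continues $\kappa$ with $\kappa_\alpha=e^\ell$ and $\kappa-\chi\in X^{s+1/2}$. The formulas used to enter the coordinate now give a solution of (13) with $(w,u)$ continuous in $E^s$. By Section 4 it is ours. This proves (b).

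### Proof of (c)

Equation (2) gives

$$|B(X,0)|^2-|B(X,T)|^2=I_X,\qquad I=\tfrac14\int_0^T\operatorname{Im}(\bar BB_X)\,dT'\in H^{s+6}.$$

Evaluate $I$ along $(X,T)=(\epsilon(\alpha+t/2),\epsilon^2t)$, where $dI/dt=\frac\epsilon2I_X+\epsilon^2I_T$. Under the hypothesis of (c), up to $\mathcal O_{s+1/2}(\epsilon^{1/2})$,

$$d=\epsilon^2\int_0^tI_X\,d\tau=2\epsilon I-2\epsilon^3\int_0^tI_T\,d\tau=\mathcal O_{s+1/2}(\epsilon^{1/2}).$$

By (12), $U_B(\alpha+d,t)=U_B(\alpha,t)+\mathcal O(\epsilon^{3/2})$.

### Proof of (a)

At $t=0$ take

$$\chi'=1-2\epsilon^2|B(\epsilon y,0)|^2,\qquad\zeta=\chi+PZ,\qquad u=PW .$$

Use $y$ as the label, and set $(z,z_t,z_{tt})=(\zeta,v,iA\zeta_x-i)$. These are the data of a solution of (13), so they are admissible.

By (P) and (19), $U(0)-U_B(0)=\mathcal O(\epsilon^{3/2})$ and $\delta'\lesssim\epsilon^{3/2}$. The first bound defines $M_*$ and gives $\delta\lesssim\epsilon^{3/2}$. Moreover

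$$\mathfrak a=A/\chi'=1+2\epsilon^2|B|^2+\mathcal O(\epsilon^{5/2}).$$

Parts (b) and (c) now give (4). ∎

## 7. Why the corrections are needed

Here $B(0)\in1+H^{s+7}$.

**The drift $d$.** If $z$ solves (1), so does $\lambda^{-2}z(\alpha,\lambda t)$. Apply this to the solution in (a), with $\lambda=1+\epsilon^2$. The data change by $O(\epsilon^2)$, and still $\delta,\delta'\lesssim\epsilon^{3/2}$. The new acceleration is $z_{tt}(\alpha,\lambda t)$. Its periodic part differs from that of $\epsilon\zeta^{(1)}_{tt}$ by $\epsilon|e^{i\epsilon^2t}-1|+O(\epsilon^{3/2})$. So without $d$ the error is of order $\epsilon$.

**The term $\delta'$.** In the construction for (a), add to $w$ a function of $L^2$ norm $\epsilon^{3/2}$ with $x$-frequencies in $[\epsilon^4,2\epsilon^4]$. Then (3) still holds, with a larger constant. By (23), $\|z_t^{\rm d}\|_{L^2}$ is of order $\epsilon^{-1/2}$ at time $\min(T_0,1)\epsilon^{-2}$.

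**The weight in $\delta$.** Let $B(0)=1+F'$, with $F\ne0$ a real Schwartz function, and let $T_0$ be small. Let $B^\nu$ have data $B(0)+\nu$, where $\nu=\epsilon^{1/2}$. The solution given by (a) for $B^\nu$ satisfies (3) for $B$, with $\delta'\lesssim\epsilon^{3/2}$ and $d=2\nu T+\mathcal O(\epsilon^{1/2})$.

Up to $\mathcal O(\epsilon^{3/2})$, the difference in (6) is then a packet with envelope $\nu(\partial_\nu B^\nu|_{\nu=0}-2iTB)$. At $T=0$, the $T$-derivative of the bracket is $\frac{3i}2B^2-2iB$, which is not constant in $X$. So the decaying error reaches order $\epsilon^{1/2}\nu=\epsilon$.

**The threshold $M_*$.** For admissible data satisfying (3), apply (9) in the variable $\alpha$. It gives

$$(I-\mathbb H)\bar z_t=K\bar z_t=-(I-\mathbb H)|W|^2+\mathcal O(\epsilon^2).$$

The decaying part of the left side has norm at most $CM\epsilon^{3/2}+o(\epsilon^{3/2})$. So such data exist for small $\epsilon$ only if $M\gtrsim\||B(0)|^2-1\|_{L^2}$.
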